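\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calX}{\mathcal{X}}

\title{How simply can you find a good hypothesis?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypothesis selection asks us to choose, from $n$ known distributions, one that
is nearly closest in total variation to an unknown distribution $P$. Aamand,
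Aliakbarpour, Chen, and Silwal (COLT 2026) proved that the optimal guarantee
$3\cdot\OPT+\eps$ can be reached with probability $1-\delta$ from
$O(\log(n/\delta)/\eps^2)$ samples in time $\tilde O(n/(\delta\eps^2))$.

We give a short, elementary proof of this theorem, with fewer logarithmic
factors. Our algorithm repeatedly proposes the hypothesis with the lowest score
so far. Each hypothesis that objects to the proposal tosses a coin. On heads it
is compared with all the others, and on tails its probability of heads doubles.
Correctness follows by counting objections, and the running time follows from
the inequality $(1-q)(1+2q)\le 1+q$. Recent algorithms based on weighted
medians are faster than ours, but their analysis needs more machinery. We also
give a short proof of the expected approximation factor $3-2/n$ from the same
paper.
\end{abstract}

\section{Introduction}

Let $H_1,\dots,H_n$ be known distributions, called hypotheses, on a possibly
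infinite domain $\calX$. Let $P$ be an unknown distribution on $\calX$ that we
observe through independent samples, and write $\OPT=\min_i\dtv(P,H_i)$. A
\emph{proper} selection algorithm with approximation factor $C$ returns an
index $j$ such that
\[
  \dtv(P,H_j)\le C\cdot\OPT+\eps
\]
with probability at least $1-\delta$.

Minimum distance estimates achieve $C=3$ from $O(\log(n/\delta)/\eps^2)$
samples~\cite{Yat85,DL01}, and no smaller factor is possible for a proper
algorithm whose sample size is independent of $\calX$~\cite{BKM19,AACS26}. The
version of Mahalanabis and \v{S}tefankovi\v{c}~\cite{MS08} is very easy to
analyze, but it compares all pairs of hypotheses. Two approaches are known that
keep the factor $3$ and take time nearly linear in $n$.

\paragraph{Filtering}
Aliakbarpour, Bun, and Smith~\cite{ABS24} obtained the first such algorithm.
The main proper selection theorem of Aamand, Aliakbarpour, Chen, and
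Silwal~\cite[Theorem~1.3]{AACS26} reduces its running time to
$\tilde O(n/(\delta\eps^2))$ for $\delta>1/n$. Their proof performs a binary
search over thresholds. At each threshold it estimates the average degree of a
comparison graph, and then looks for a vertex of large out-degree, using level
sets if the graph is dense and two stages of neighborhood sampling if it is
sparse.

\paragraph{Weighted Medians}
Zou~\cite{Zou26}, in work now subsumed by~\cite{AACSSZ26}, proved the stronger
time bound $O(n\log(n/\delta)/\eps^2)$. This is also the simplest earlier proof
of the theorem that we know. It compares each hypothesis with a pointwise
weighted median of the densities. It needs tests with fractional values to
balance ties, importance sampling for the unnormalized median, a multiplicative
weights regret bound, and the Azuma--Hoeffding inequality for two families of
martingales.

\medskip
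Both approaches are much more involved than the quadratic-time argument, which
suggests the following question.

\begin{question}\label{q:simple}
Can the factor $3$ be obtained in near-linear time by a small change to the
minimum distance estimate, with an equally elementary analysis?
\end{question}

\subsection{Our Contributions}

We answer Question~\ref{q:simple} in the regime of~\cite{AACS26}.
Table~\ref{tbl:results} compares the running times. Throughout, $n\ge2$ and
$\eps,\delta\in(0,1)$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
\textbf{Algorithm} & \textbf{Runtime} & \textbf{Method}\\ \hline
\cite{MS08} & $O(n^2\log(n/\delta)/\eps^2)$ & All pairs\\
\cite{ABS24} & $\tilde O(n/(\delta^3\eps^3))$ & Filtering\\
\cite{AACS26} & $\tilde O(n/(\delta\eps^2))$ & Filtering and binary search\\
\cite{Zou26,AACSSZ26} & $O(n\log(n/\delta)/\eps^2)$ & Weighted medians\\ \hline
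Theorem~\ref{thm:fast} & $O(n\log^3 n/(\delta\eps^2))$ & Doubling
\end{tabular}
\caption{Proper algorithms with $C=3$ and $O(\log(n/\delta)/\eps^2)$ samples
from $P$, for $\delta>1/n$.}
\label{tbl:results}
\end{table}

\subsubsection{(Proper) Near-Linear Time by Doubling}

\begin{theorem}\label{thm:fast}
There is an algorithm that draws $O(\log(n/\delta)/\eps^2)$ samples from $P$,
runs in worst-case time
\[
  O\!\left(\frac{n\log n\,\log^2(n/\delta)}{\delta\eps^2}\right),
\]
and with probability at least $1-\delta$ returns $j$ such that
$\dtv(P,H_j)\le3\cdot\OPT+\eps$.
\end{theorem}

This implies~\cite[Theorem~1.3]{AACS26} in the same computational model. For
$\delta>1/n$ our logarithmic overhead is $\log^3n$, where the explicit bound
in~\cite{AACS26} has at least $\log^5n\cdot\log(1/\eps)$. We do not recover the
logarithmic dependence on $1/\delta$ of~\cite{Zou26,AACSSZ26}.

Our contribution is the proof. It starts from the same two facts about pairwise
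comparisons as the quadratic-time argument, and adds one loop, a counting
argument (Lemma~\ref{lem:objections}), and one expectation bound
(Lemma~\ref{lem:applied}). It has no threshold search, degree estimation,
auxiliary density, or regret bound. The only concentration result used is
Hoeffding's inequality for i.i.d.\ samples.

\subsubsection{(Mixtures) Expected Approximation by Concavity}

We also reprove~\cite[Theorem~1.2]{AACS26}, independently of
Theorem~\ref{thm:fast}.

\begin{theorem}\label{thm:expected}
There is an algorithm that draws $O(\log(n/\delta)/\eps^2)$ samples from $P$,
runs in time $O(n^2\log(n/\delta)/\eps^2)$, and with probability at least
$1-\delta$ returns a probability vector $p$ such that
\[
  \sum_jp_j\,\dtv(P,H_j)\le\Bigl(3-\frac2n\Bigr)\OPT+\eps .
\]
\end{theorem}

The original proof solves a linear system, rounds away the negative coordinates
of the solution, and checks the result by cases. We replace these steps with one
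application of Jensen's inequality.

\section{Technical Overview}

\subsection{Preliminaries}

We write $H_i(x)$ for the density of $H_i$ with respect to a common measure. As
in~\cite{AACS26}, it takes unit time to sample from $P$ or from a hypothesis, to
evaluate a density $H_i(x)$, or to perform a standard arithmetic or random
operation. Fix an index $i^*$ with $\dtv(P,H_{i^*})=\OPT$.

\begin{definition}[Scheff\'e sets and semi-distances~\cite{DL01,MS08}]
For $i\le j$, let $S_{ij}=S_{ji}=\{x:H_i(x)<H_j(x)\}$. For all $i,j\in[n]$, let
\[
  w_{ij}=|H_j(S_{ij})-P(S_{ij})| .
\]
Given $s$ samples from each of $P,H_1,\dots,H_n$, define $\hat w_{ij}$ by the
same formula, with empirical frequencies in place of $H_j(S_{ij})$ and
$P(S_{ij})$.
\end{definition}

Since $S_{jj}=\emptyset$, both matrices have zero diagonal. Once the samples are
drawn, the matrix $\hat w$ is fixed, and any one entry can be computed in $O(s)$
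time. The next two facts are standard, and Appendix~\ref{sec:omitted} contains
their proofs.

\begin{proposition}\label{prop:semi}
For all $i,j$, we have $w_{ij}\le\dtv(P,H_j)$ and
$\dtv(H_i,H_j)\le w_{ij}+w_{ji}$.
\end{proposition}

\begin{proposition}\label{prop:sample}
Let $\eta,\gamma\in(0,1)$ and $s=\lceil2\eta^{-2}\ln(4n^2/\gamma)\rceil$. With
probability at least $1-\gamma$, we have $|\hat w_{ij}-w_{ij}|\le\eta$ for all
$i,j$.
\end{proposition}

\subsection{Fast Selection by Doubling}

The minimum distance estimate returns the column $j$ of $w$ whose largest entry
is smallest. That entry is at most $\OPT$, because every entry of column $i^*$
is. The analysis then uses only the single inequality $w_{i^*j}\le\OPT$. So we
need a column that is small in one particular row, but we do not know which row.

We score each column by its maximum over the rows read so far, and propose the
column of lowest score. A row \emph{objects} if its entry in that column exceeds
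the score. Any proposal to which row $i^*$ does not object is a good answer, and
a row that has been read can never object again. Reading every objecting row
would be too slow. Instead we read an objecting row with a probability that
starts near $1/n$ and doubles with each objection. Then no row objects more than
$O(\log n)$ times, so a random one of $O(\log n/\delta)$ proposals is good with
probability $1-\delta$.

It remains to see why few rows are read. Because of the doubling, the current
probability of a row is roughly the sum of the probabilities of its earlier
coins. A fixed set of rows with total probability $x$ has therefore stayed
entirely unread with probability about $e^{-x}$ at most. The objectors are all
unread, and they form one of only $n^2$ possible sets. Hence their total
probability is typically $O(\log n)$. Lemma~\ref{lem:applied} makes this precise.

\subsection{Other Related Work}

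Scoring a hypothesis by the comparisons made so far, and returning a random
low-scoring candidate, are ideas from~\cite{ABS24}. Doubling the weights of
violated constraints is Clarkson's reweighting technique~\cite{Cla95}, which
Br\"onnimann and Goodrich~\cite{BG95} applied to set cover. Keeping a random
sample up to date by tossing new coins whenever a weight doubles appears in the
set cover algorithms of Chan and He~\cite{CH21}. Working on a matrix through a
few adaptively chosen rows and columns goes back to Grigoriadis and
Khachiyan~\cite{GK95}. We are not aware of an earlier use of the sampling rule
below for hypothesis selection.

Improper algorithms can achieve the factor $2$~\cite{BKM19}, and can now do so
in time independent of the domain~\cite{AACSSZ26,KST26}. The guarantee of
Theorem~\ref{thm:expected} is obtained in near-linear time in~\cite{AACSSZ26}, by
supplying faster scores to the construction of~\cite{AACS26}.

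\section{Fast Hypothesis Selection with Moderate Probability}\label{sec:fast}

\subsection{The algorithm}

Algorithm~\ref{alg:doubling} takes any fixed $n\times n$ matrix $M$ with
nonnegative entries and zero diagonal. Write
\[
  m^*=\min_j\max_iM_{ij}.
\]

\begin{algorithm}[ht]
\caption{Selection by doubling}\label{alg:doubling}
\begin{algorithmic}[1]
\Require Query access to $M$, and $\gamma\in(0,1)$. Let
  $k=\lceil\log_2n\rceil$ and $T=\lceil(k+1)/\gamma\rceil$.
\State $L_j\gets0$ for every column $j$, and $q_i\gets2^{-k}$ for every row $i$
\For{$t=1,\dots,T$}
  \State $j_t\gets$ the first column that minimizes $L_j$
  \State $V_t\gets\{i:M_{ij_t}>L_{j_t}\}$ \Comment{the rows that \emph{object}}
  \For{each $i\in V_t$, independently}
    \State with probability $q_i$, \emph{apply} row $i$: set
      $L_j\gets\max(L_j,M_{ij})$ for all $j$
    \State otherwise, set $q_i\gets2q_i$
  \EndFor
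\EndFor
\State \Return $j_\tau$ for a uniformly random $\tau\in[T]$
\end{algorithmic}
\end{algorithm}

Each $q_i$ is a power of two and is not doubled once it equals $1$, so it is
always a valid probability. After row $i$ is applied, $L_j\ge M_{ij}$ holds for
all $j$ from then on. Thus \emph{an applied row never objects again}.

\subsection{Each row objects rarely}

\begin{lemma}\label{lem:objections}
For every row $i$, we have $\Pr[M_{ij_\tau}>m^*]\le\gamma$.
\end{lemma}

\begin{proof}
Each $L_j$ is always at most the maximum of column $j$, so $L_{j_t}\le m^*$ at
the start of round $t$. Hence row $i$ objects in every round with
$M_{ij_t}>m^*$. It objects at most $k+1$ times, since on a $(k+1)$st objection
it has $q_i=1$ and is applied. So, whatever the coin tosses, at most
$k+1\le\gamma T$ values of $\tau$ are bad.
\end{proof}

\subsection{Each round applies few rows}

\begin{lemma}\label{lem:applied}
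The number $R_t$ of rows applied in round $t$ satisfies $\E[2^{R_t}]\le en^2$.
\end{lemma}

\begin{proof}
Give row $i$ the value $z_i=1+q_i$ until it is applied, and $z_i=0$ afterwards.
For a fixed set $F$ of rows, let $Z_t(F)$ be the product $\prod_{i\in F}z_i$ at
the start of round $t$. Given the past, a round changes only the values of
objecting rows, and changes them independently. The new value of such a row has
mean
\[
  (1-q_i)(1+2q_i)\le1+q_i=z_i .
\]
Therefore $\E[Z_t(F)]\le Z_1(F)\le(1+1/n)^n\le e$ for every $t$.

The score $L_j$ always equals some entry of column $j$, initially the diagonal
one. So $V_t$ belongs to the family
\[
  \calF=\bigl\{\{i:M_{ij}>M_{\ell j}\}\;:\;j,\ell\in[n]\bigr\},
\]
which depends only on $M$ and has at most $n^2$ members. No row of $V_t$ has
been applied before round $t$, and each is now applied independently with
probability $q_i$. Hence
\[
  \E\bigl[2^{R_t}\mid\text{rounds }1,\dots,t-1\bigr]
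  =\prod_{i\in V_t}(1+q_i)=Z_t(V_t)\le\sum_{F\in\calF}Z_t(F).
\]
Taking expectations gives the claim.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $\gamma=\delta/3$ and $\eta=\eps/2$. Draw
$s=O(\log(n/\delta)/\eps^2)$ samples from each of $P,H_1,\dots,H_n$ as in
Proposition~\ref{prop:sample}. Run Algorithm~\ref{alg:doubling} on $M=\hat w$
with fresh coins, computing entries as they are needed. If it tries to apply
more than $B=T\log_2(en^2/\gamma)$ rows in total, stop and return any index.

\paragraph{Running time.}
Drawing the samples takes $O(ns)$ time. So does reading the column of one round,
or applying one row. The total is $O(ns(T+B))$, which is the stated bound.

\paragraph{Correctness.}
Condition on the samples, and let $R=\sum_tR_t$ be the number of rows that the
algorithm would apply if it were never stopped. By convexity and
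Lemma~\ref{lem:applied},
$\E[2^{R/T}]\le\frac1T\sum_t\E[2^{R_t}]\le en^2$. Markov's inequality gives
$\Pr[R>B]\le\gamma$. Now take a union bound with Lemma~\ref{lem:objections} for
row $i^*$ and with Proposition~\ref{prop:sample}. With probability at least
$1-3\gamma=1-\delta$, the algorithm is not stopped, every estimate is within
$\eta$, and the output $j$ satisfies $\hat w_{i^*j}\le m^*$. In that case
Proposition~\ref{prop:semi} gives
\[
  w_{i^*j}\le m^*+\eta\le\max_i\hat w_{ii^*}+\eta\le\OPT+2\eta ,
\]
and then
\[
  \dtv(P,H_j)\le\OPT+\dtv(H_{i^*},H_j)\le\OPT+w_{ji^*}+w_{i^*j}
  \le3\cdot\OPT+\eps .\qedhere
\]
\end{proof}

\section{Expected Approximation Upper Bound}\label{sec:expected}

As in~\cite{AACS26}, the probability of a hypothesis will be a truncated affine
function of the reciprocal of its score. The simplification is to fix the
additive constant in advance, so that only the scale has to be chosen.

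\begin{lemma}\label{lem:weights}
Given $a_1,\dots,a_n>0$, one can compute in $O(n\log n)$ time a probability
vector $p$ such that $\sum_{j\ne i}p_j(a_i+a_j)\le(2-2/n)\,a_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $c=1-2/n\ge0$, and choose $\mu>0$ so that the numbers
\[
  p_j=\tfrac12\max\{\mu/a_j-c,\,0\}
\]
sum to $1$. Their sum is a continuous, nondecreasing, piecewise linear function
of $\mu$ that grows from $0$ to $\infty$. So $\mu$ exists, and it can be found
by sorting the breakpoints $ca_j$.

For every $j$ we have $0<\mu\le(2p_j+c)a_j$, and the second inequality is an
equality when $p_j>0$. The function $x\mapsto x/(2x+c)$ is concave where
$2x+c>0$, so Jensen's inequality gives
\[
  \sum_jp_ja_j=\mu\sum_j\frac{p_j}{2p_j+c}\le\mu\,n\cdot\frac{1/n}{2/n+c}=\mu .
\]
Therefore
\[
  \sum_{j\ne i}p_j(a_i+a_j)=(1-2p_i)a_i+\sum_jp_ja_j
  \le(1-2p_i)a_i+(2p_i+c)a_i=\Bigl(2-\frac2n\Bigr)a_i .\qedhere
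\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expected}]
Use Proposition~\ref{prop:sample} with $\eta=\eps/4$ and $\gamma=\delta$, and
compute all of $\hat w$ in $O(n^2s)$ time. Return the vector $p$ of
Lemma~\ref{lem:weights} for $a_j=\max_i\hat w_{ij}+\eta$. If every estimate is
within $\eta$, then Proposition~\ref{prop:semi} gives $a_{i^*}\le\OPT+2\eta$ and
$\dtv(H_{i^*},H_j)\le a_{i^*}+a_j$. Hence
\[
  \sum_jp_j\,\dtv(P,H_j)\le\OPT+\sum_{j\ne i^*}p_j(a_{i^*}+a_j)
  \le\OPT+\Bigl(2-\frac2n\Bigr)(\OPT+2\eta),
\]
which is at most $(3-2/n)\OPT+\eps$.
\end{proof}

\begin{thebibliography}{AACSSZ26}\small

\bibitem[AACS26]{AACS26}
A.~Aamand, M.~Aliakbarpour, J.~Y. Chen, and S.~Silwal.
How fast can you find a good hypothesis?
In \emph{COLT}, 2026. arXiv:2509.03734.

\bibitem[AACSSZ26]{AACSSZ26}
A.~Aamand, M.~Aliakbarpour, J.~Y. Chen, S.~Silwal, R.~Stevens, and L.-Y. Zou.
A good way to find good hypotheses. arXiv:2612.03066, 2026.

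\bibitem[ABS24]{ABS24}
M.~Aliakbarpour, M.~Bun, and A.~Smith.
Optimal hypothesis selection in (almost) linear time. In \emph{NeurIPS}, 2024.

\bibitem[BG95]{BG95}
H.~Br\"onnimann and M.~T. Goodrich.
Almost optimal set covers in finite VC-dimension.
\emph{Discrete \& Computational Geometry}, 14:463--479, 1995.

\bibitem[BKM19]{BKM19}
O.~Bousquet, D.~Kane, and S.~Moran.
The optimal approximation factor in density estimation. In \emph{COLT}, 2019.

\bibitem[CH21]{CH21}
T.~M. Chan and Q.~He.
More dynamic data structures for geometric set cover with sublinear update time.
In \emph{SoCG}, 2021. arXiv:2103.07857.

\bibitem[Cla95]{Cla95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is
small. \emph{Journal of the ACM}, 42(2):488--499, 1995.

\bibitem[DL01]{DL01}
L.~Devroye and G.~Lugosi.
\emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

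\bibitem[GK95]{GK95}
M.~D. Grigoriadis and L.~G. Khachiyan.
A sublinear-time randomized approximation algorithm for matrix games.
\emph{Operations Research Letters}, 18(2):53--58, 1995.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[KST26]{KST26}
S.~Kale, A.~Shaeiri, and K.~Talwar.
Statistically optimal and near linear time hypothesis selection.
arXiv:2611.30003, 2026.

\bibitem[MS08]{MS08}
S.~Mahalanabis and D.~\v{S}tefankovi\v{c}.
Density estimation in linear time. In \emph{COLT}, 2008.

\bibitem[Yat85]{Yat85}
Y.~G. Yatracos.
Rates of convergence of minimum distance estimators and Kolmogorov's entropy.
\emph{Annals of Statistics}, 13(2):768--774, 1985.

\bibitem[Zou26]{Zou26}
L.-Y. Zou.
Hypothesis selection via weighted medians. arXiv:2610.20375, 2026.

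\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Proposition~\ref{prop:semi}]
The first claim holds because $\dtv(P,H_j)=\sup_S|H_j(S)-P(S)|$. For the second,
the supremum defining $\dtv(H_i,H_j)$ is attained on $S=S_{ij}$, where one
density exceeds the other. So
\[
  \dtv(H_i,H_j)=|H_j(S)-H_i(S)|\le|H_j(S)-P(S)|+|H_i(S)-P(S)|=w_{ij}+w_{ji}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Hoeffding's inequality~\cite{Hoe63} says that the frequency of a fixed set among
$s$ i.i.d.\ samples differs from its probability by more than $u$ with
probability at most $2e^{-2su^2}$. For $u=\eta/2$ this is at most
$\gamma/(2n^2)$. The matrix $\hat w$ involves at most $2n^2$ frequencies, so with
probability at least $1-\gamma$ all of them are accurate to within $\eta/2$.
Each entry is the absolute difference of two of them, and is therefore accurate
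to within $\eta$.
\end{proof}

\end{document}
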